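\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Coarsening rates in discrete Perona--Malik equations\\ with random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
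\maketitle

\begin{abstract}
We study the forward--backward lattice equation $\dot u=\Delta\ph(u)$ on
$\Z^d$, where $\ph$ increases up to a threshold and then decays like
$u^{-\beta}$. Its solutions gather their mass into spikes, whose number
decreases in time. Upper bounds on the speed of this coarsening are known,
and simulations suggest that random data attain them. Our main result
determines the rate up to logarithms. For independent initial values with a
compactly supported density of bounded variation and a supercritical mean,
the density of spikes decays like $t^{-1/(\beta+2)}$ if $d=1$ and like
$t^{-1/(\beta+1)}$ if $d\ge2$, for every $\beta>0$. In particular, the
one-dimensional Perona--Malik scheme turns a random increasing signal into
a staircase with steps of mean length $t^{1/3+o(1)}$. The proof turns a
maximum principle for the adjoint variational equation, valid because the
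subcritical slabs are invariant, into a lower bound on volume expansion and
an upper bound on distortion.
\end{abstract}

\section{Introduction}

Systems that separate into phases often go on to coarsen: small structures
disappear, large ones grow, and the typical length follows a power of time.
Kohn and Otto \cite{KO} showed how energy dissipation limits the speed of
this process for all solutions. No bound in the other direction holds for
all solutions, since unstable equilibria never coarsen. A lower bound on
the rate must therefore be a statement about typical data. This half of the
problem is much less understood; see the discussion in \cite{HNV}.

Our subject is the lattice equation $\dot u=\Delta\ph(u)$, with a function
$\ph$ that increases on $[0,1]$ and decays like $u^{-\beta}$ at infinity.
For $d=1$ and $\ph(u)=u/(1+u^2)$ it governs the increments of a signal
under the Perona--Malik scheme \cite{PM,Es,CG}. Equations of the same form
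describe shear bands in granular media \cite{WSS} and aggregating
populations \cite{HPO}. The sites where $u>1$ are called spikes.
Esedo\=glu and Greer \cite{EG} proved time-averaged upper bounds on the
coarsening rate in dimensions one and two, and Esedo\=glu and Slep\v{c}ev
\cite{ES} refined them and treated all dimensions. For $0<\beta\le1$ these
bounds correspond, apart from logarithms, to a spike density $t^{-\gamma}$,
where
\begin{equation}\label{eq:gamma}
 \gamma=\frac1{\beta+2}\quad(d=1),\qquad
 \gamma=\frac1{\beta+1}\quad(d\ge2).
\end{equation}
Heuristic arguments and simulations in \cite{EG,ES} indicate that this is
the actual rate. We know of no earlier proof that random data coarsen at
this rate, or at any algebraic rate.

Our main result is that they do. Let the initial values be independent,
with a common compactly supported density of bounded variation and a mean
larger than one. We prove that the density $\rho(t)$ of spikes satisfies
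\[
 t^{-\gamma}(\log t)^{-C}\le\rho(t)\le t^{-\gamma}(\log t)^{C}
\]
at every sufficiently large time, in every dimension and for every
$\beta>0$. The right-hand inequality is the missing lower bound on the
coarsening rate. The left-hand one is of Kohn--Otto type, but needs no
time average.

The difficulty is to exclude long visits to the many saddles of the
system. We start from an idea of Buescu, D'Aniello and Oliveira \cite{BDO}.
They prove transversality for oscillator maps by observing that each
coordinate can enter a stable slab but cannot leave it, so that the adjoint
variational equation obeys a maximum principle even though its coefficients
change sign. Related uses of diagonal dominance go back to work on
exponential dichotomies \cite{Pa}. We make this principle quantitative.
The entry times into the slabs, together with the sizes of the surviving
spikes, form global coordinates on the space of initial data. In these
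coordinates each spike expands volume at a rate at least equal to
$|\ph'(u_j)|$ times an effective conductance. A barrier for the adjoint
equation shows that the law of the surviving spikes cannot concentrate
below a polynomial scale. The expansion between times $T/20$ and $T$ is
therefore at most $C\log T$ per spike on average, and this forces spikes
to disappear.

Comparing expansion with distortion is a classical device of hyperbolic
dynamics \cite{BR}. The closest work on coarsening that we know concerns a
purely backward model on $\Z$ in which empty sites are deleted \cite{HNV}.
For that model Eichenberg \cite{Ei} constructed special solutions with the
expected rate by reversing time. Time reversal is not available here,
because the spikes diffuse backwards while the background diffuses
forwards. We replace it by a boundary value problem in time. Exact rates
for random data are also known in a linear cell model \cite{LP}.

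Section~\ref{sec:model} introduces the equation and its entropies.
Section~\ref{sec:adjoint} develops the maximum principle and a determinant
inequality. Section~\ref{sec:law} states the coarsening law and proves the
upper bound on $\rho$. Section~\ref{sec:lower} proves the lower bound and
treats staircases. Section~\ref{sec:scope} discusses the hypotheses, and
Section~\ref{sec:conclusion} lists open questions.

\section{The lattice equation and its entropies}\label{sec:model}

Let $(\Delta v)_j=\sum_{k\sim j}(v_k-v_j)$ be the nearest-neighbour
Laplacian on $\Z^d$ or on a torus $\Lambda=(\Z/n\Z)^d$, with $n\ge3$ and
$N=n^d$ sites. Functions and products act site by site. We consider
\begin{equation}\label{eq:main}
 \dot u=\Delta w,\qquad w=\ph(u).
\end{equation}
We assume that $\ph\in C^2[0,\infty)$ has a bounded second derivative, that
\begin{equation}\label{eq:phi1}
 \ph(0)=0,\qquad \ph'>0\text{ on }[0,1),\qquad
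 \ph'<0\text{ on }(1,\infty),\qquad \ph''(1)<0,
\end{equation}
and that, for some $\beta>0$,
\begin{equation}\label{eq:phi2}
 \ph(\infty)=0,\qquad
 C^{-1}u^{-\beta-1}\le-\ph'(u)\le Cu^{-\beta-1}\quad(u\ge2).
\end{equation}
Put $\ph_*=\ph(1)=\max\ph$, and extend $\ph$ to a $C^2$ function on $\R$
with bounded first and second derivatives. Bounded data give unique global
solutions. Positive data remain positive and satisfy
$u_j(t)\le u_j(0)+2d\ph_*t$.

The \emph{random solution} is the one whose initial values are independent,
with a common density $g$ such that
\begin{equation}\label{eq:data}
 g\in BV(\R),\qquad \operatorname{supp}g\subset[0,b],\qquad
 m=\int xg(x)\,dx>1.
\end{equation}
We denote it by $u$ on $\Z^d$ and by $u^\Lambda$ on a torus. Its law is
translation invariant, and $\E u_0(t)=m$. A site with $u_j>1$ is a
\emph{spike}, and we set
\[
 \rho(t)=\Prob\bigl(u_0(t)>1\bigr).
\]
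By the ergodic theorem, this is almost surely the spatial density of spikes
at time $t$. Inside an expectation, fields are evaluated at the origin.
Constants $c,C>0$ may change from line to line and depend only on $d$,
$\ph$, $g$ and parameters that have been fixed.

The first lemma is well known for such schemes \cite{EG,CG}. It shows in
particular that $\rho$ is nonincreasing.

\begin{lemma}[Invariant slabs]\label{lem:slab}
For positive solutions, each of the conditions $u_j\le1$ and $u_j<1$ is
preserved forwards in time.
\end{lemma}

\begin{proof}
We have $\dot u_j\le2d(\ph_*-\ph(u_j))\le C|u_j-1|$. Compare $u_j-1$ with
the solution of $\dot z=C|z|$.
\end{proof}

For $a>0$ define
\[
 F_a(u)=\int_0^u\ph(v)^a\,dv,\qquad \cE_a(t)=\E F_a(u_0(t)).
\]
The energy of the gradient flow \eqref{eq:main} is $\cE_1$. Entropies of
this kind are standard for forward--backward equations \cite{NCP}. For a
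stationary field write
$\|\nabla\psi\|^2=\sum_{i=1}^d\E(\psi_{\mathrm e_i}-\psi_0)^2$. Part (ii)
below is a lattice form of Barta's inequality \cite{Ba}.

\begin{lemma}[Dissipation and a Hardy inequality]\label{lem:hardy}
\leavevmode
\begin{enumerate}
\item With $c_a=4a/(1+a)^2$, we have
$\dot\cE_a\le-c_a\|\nabla w^{(1+a)/2}\|^2$.
\item If $Z,\psi$ are bounded, jointly stationary fields and $Z$ is bounded
below by a positive constant, then
$\E[(-\Delta Z)\psi^2/Z]\le\|\nabla\psi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stationarity permits summation by parts. Then (i) follows from
$(x^a-y^a)(x-y)\ge c_a(x^{(1+a)/2}-y^{(1+a)/2})^2$, which is the
Cauchy--Schwarz inequality for $\int_y^xv^{(a-1)/2}\,dv$. Part (ii) follows
from $(Z_j-Z_k)(\psi_j^2/Z_j-\psi_k^2/Z_k)\le(\psi_j-\psi_k)^2$.
\end{proof}

We shall apply (ii) to shifts of the potential
\[
 V^S(s)=Sb-\int_0^Se^{r\Delta}u(0)\,dr+\int_0^sw(r)\,dr,\qquad S>0,
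\]
which satisfies
\begin{equation}\label{eq:V}
 0\le V^S(s)\le Sb+\ph_*s,\qquad -\Delta V^S(s)=e^{S\Delta}u(0)-u(s).
\end{equation}

\begin{lemma}[Regularity, locality and concentration]\label{lem:local}
Let $G$ be a $1$-Lipschitz function.
\begin{enumerate}
\item The density $p_s$ of $u^\Lambda(s)$ satisfies
$\sum_j\|\partial_jp_s\|\le CNe^{Cs}$, where $\|\cdot\|$ is the total
variation norm.
\item Let $T$ be large, $n=\lceil T^2\rceil$, $0\le s\le2T$ and $z\in\R$.
Replacing $u$ by $u^\Lambda$ changes $\Prob(u_0(s)>z)$ and $\E G(u_0(s))$
by at most $T^{-2}$.
\item Fix $t_0\ge0$ and $\eta>0$. For $S\ge1$, on $\Z^d$ and on tori with
$n\ge S$,
\[
 \Prob\Bigl(\bigl(e^{S\Delta}G(u(t_0))\bigr)_0<\E G(u_0(t_0))-\eta\Bigr)
 \le e^{-c\sqrt S}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_s=\exp\bigl(s\|\ph'\|_\infty(\Delta+4dI)\bigr)$. This is a symmetric
nonnegative matrix with row sums $e^{Cs}$. Any two solutions satisfy
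$|u(s)-\tilde u(s)|\le A_s|u(0)-\tilde u(0)|$ site by site, and the same
holds backwards in time.

(i) For a smooth initial density, Liouville's formula reads
\[
 p_s(u(s))=p_0(u(0))\exp\Bigl(2d\int_0^s\sum_j\ph'(u_j(r))\,dr\Bigr).
\]
The derivatives of the flow and of its inverse are bounded entrywise by
$A_s$. Differentiation and integration therefore give
$\sum_j\|\partial_jp_s\|\le e^{Cs}(\sum_j\|\partial_jp_0\|+CN)$. This
extends to $BV$ densities by approximation, and
$\|\partial_jp_0\|=\|g'\|$.

(ii) Regard $u^\Lambda$ as a periodic solution whose data agree with those
of $u$ within distance $n/3$ of the origin. Then
\[
 |u_0(s)-u^\Lambda_0(s)|\le b\sum_{k\ge n/3}(Cs)^k/k!\le e^{-T^2}.
\]
By (i), the density of $u_0^\Lambda(s)$ is at most $CNe^{CT}$. Both claims
follow.

(iii) Let $\pi$ be the kernel of $e^{S\Delta}$, so that
$\|\pi\|_2^2\le\|\pi\|_\infty\le CS^{-1/2}$. Changing $u_i(0)$ changes the
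average in (iii) by at most $d_i=b(A_{t_0}\pi)_i$, and
$\sum_i d_i^2\le CS^{-1/2}$. The bounded differences inequality \cite{McD}
bounds the probability by $\exp(-2\eta^2/\sum_i d_i^2)$.
\end{proof}

\section{A maximum principle and volume expansion}\label{sec:adjoint}

This section is linear and takes place on a torus $\Lambda$. Let
$t_j\in[0,T]$, and let $\kappa_j$ be continuous functions on $[0,T]$. We
call these data \emph{admissible} if
\[
 \kappa_j\le0\text{ on }[0,t_j),\qquad \kappa_j\ge0\text{ on }(t_j,T].
\]
Put $\sigma_j(s)=1$ for $s<t_j$ and $\sigma_j(s)=-1$ for $s>t_j$. Let
$\Phi(s,r)$ be the propagator of the variational equation
\begin{equation}\label{eq:var}
 \dot y=\Delta(\kappa y),
\end{equation}
and define a matrix $M$ and its determinant by
\[
 My(0)=\bigl(y_j(t_j)\bigr)_{j\in\Lambda},\qquad D=\det M.
\]
The adjoint equation is $\cL\xi=0$, where
\[
 \cL\xi=-\sigma(\dot\xi+\kappa\Delta\xi)=-\sigma\dot\xi+|\kappa|\Delta\xi .
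\]
We apply $\cL$ to piecewise $C^1$ functions with finitely many jumps. The
\emph{outer ends} of site $j$ are $(j,0)$ if $t_j>0$, and $(j,T)$ if
$t_j<T$. We call $\xi$ a \emph{supersolution at $j$} if $(\cL\xi)_j\le0$
between jumps and $\sigma_j(s)\bigl(\xi_j(s+)-\xi_j(s-)\bigr)\ge0$ for
$s\ne t_j$. Any jump is allowed at $t_j$.

The next lemma is a finite-time version of the maximum argument in
\cite[Section~4]{BDO}.

\begin{lemma}[Minimum principle]\label{lem:min}
Suppose that, for each $j$, either $\xi_j\ge0$ throughout, or $\xi$ is a
supersolution at $j$ and is nonnegative at the outer ends of $j$. Then
$\xi\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\mu=\inf\xi<0$, and put $z=\xi_j-\mu$. At a site of the
first kind, $z\ge|\mu|$. At a site of the second kind,
\[
 \sigma_j\dot z\ge|\kappa_j|(\Delta\xi)_j\ge-2d|\kappa_j|z .
\]
Follow $z$ from an outer end towards $t_j$. Jumps can only increase it, so
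$z\ge e^{-2dT\|\kappa\|_\infty}|\mu|$. This contradicts the definition of
$\mu$.
\end{proof}

Fix a site $k$ and a time $s\in(0,T)$ different from all $t_j$. The
\emph{Green function} $\xi^{k,s}$ solves $\cL\xi=0$, vanishes at all outer
ends, and satisfies
\[
 \xi(s+)-\xi(s-)=\sigma_k(s)\mathrm e_k .
\]
Its only other jumps are those of each $\xi_j$ at $t_j$. The unknowns are
$\xi(0)$ and one jump for each $t_j\in(0,T)$, so there are as many unknowns
as outer ends. By Lemma~\ref{lem:min}, the homogeneous problem has only the
zero solution. Hence $\xi^{k,s}$ exists and is unique.

For distinct sites $k,i$, let $\omega$ be harmonic off $\{k,i\}$, with
$\omega_k=1$ and $\omega_i=0$. The effective resistance $R(k,i)$ is defined
by $1/R(k,i)=-(\Delta\omega)_k$.

\begin{lemma}[Green function bounds]\label{lem:green}
The function $\xi=\xi^{k,s}$ is nonnegative. Moreover:
\begin{enumerate}
\item If $s<t_k$, then $-(\Delta\xi(s+))_k\ge0$. If also $\kappa_i\equiv0$
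for some $i\ne k$, then $-(\Delta\xi(s+))_k\ge1/R(k,i)$.
\item If a $C^1$ function $W\ge0$ satisfies $\cL W\le-|\kappa|/4$, then
$\xi\le1+4\sup W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nonnegativity follows from Lemma~\ref{lem:min}.

(i) Put $\xi^*=\xi_k(s+)\ge1$ and $\mu=\sup\xi$. Apply the differential
inequality in the preceding proof to $\mu-\xi$, and write
$\vartheta=e^{-2dT\|\kappa\|_\infty}$. At site $k$, between $s$ and $t_k$,
it gives $\mu-\xi\ge\vartheta(\mu-\xi^*)$. Everywhere else it gives
$\mu-\xi\ge\vartheta\mu$. Thus $\mu=\xi^*$, which proves the first claim.

If $\kappa_i\equiv0$, then $\cL(\xi^*\omega-\xi)=0$ at all sites other than
$k$, while $\xi^*\omega_k-\xi_k\ge0$. Lemma~\ref{lem:min} gives
$\xi\le\xi^*\omega$. Hence
$-(\Delta\xi(s+))_k\ge\xi^*\sum_{l\sim k}(1-\omega_l)\ge1/R(k,i)$.

(ii) Let $\chi$ equal one at site $k$ between $s$ and $t_k$, and zero
elsewhere. It has the same jump as $\xi$ at time $s$, and
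$\cL\chi\le|\kappa|$. Apply Lemma~\ref{lem:min} to $\chi+4W-\xi$.
\end{proof}

For $s$ different from all $t_j$, define a matrix $E(s)$ by
$(E(s)v)_j=\one_{\{t_j>s\}}(\Phi(t_j,s)v)_j$.

\begin{lemma}[Duality]\label{lem:dual}
The matrix $M$ is invertible, and the following hold.
\begin{enumerate}
\item If $y$ solves \eqref{eq:var} and $y_j(t_j)=0$ whenever $t_j<T$, then
\[
 \sigma_k(s)y_k(s)=\sum_{j:\,t_j=T}\xi_j^{k,s}(T)\,y_j(T).
\]
\item Row $k$ of $\Pi(s)=\Phi(s,0)M^{-1}E(s)$ is $\sigma_k(s)\xi^{k,s}(s+)$.
\item For a $C^1$ family of admissible coefficients $\kappa^\theta$ with
fixed times $t_j$,
\begin{equation}\label{eq:dlogD}
 \frac{d}{d\theta}\log|D|=\sum_k\int_0^T\partial_\theta\kappa_k(s)\,
 \sigma_k(s)\bigl(\Delta\xi^{k,s}(s+)\bigr)_k\,ds .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=\xi^{k,s}$. The pairing $\xi\cdot y$ is constant between jumps.
In the situation of (i), it vanishes at time $0$ and is unaffected by the
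jumps at the times $t_j$. It jumps by $\sigma_k(s)y_k(s)$ at time $s$, and
its final value is the stated sum. This proves (i). In particular,
$My(0)=0$ implies $y=0$.

For a vector $v$, put
$Y(r)=\Phi(r,0)M^{-1}E(s)v-\one_{\{r>s\}}\Phi(r,s)v$. This solves
\eqref{eq:var} on both sides of $s$, and $Y_j(t_j)=0$ for every $j$. Thus
$\xi\cdot Y$ vanishes on both sides of $s$:
\[
 \xi(s-)\cdot\Pi(s)v=0,\qquad \xi(s+)\cdot(\Pi(s)v-v)=0 .
\]
Subtraction gives (ii). Finally, Duhamel's formula gives
\[
 \partial_\theta M=\int_0^TE(s)\,\Delta
 \operatorname{diag}(\partial_\theta\kappa(s))\,\Phi(s,0)\,ds .
\]
Therefore $\operatorname{tr}(M^{-1}\partial_\theta M)
=\int_0^T\operatorname{tr}\bigl(\Pi(s)\Delta
\operatorname{diag}(\partial_\theta\kappa(s))\bigr)\,ds$, and (iii) follows
from (ii).
\end{proof}

We now obtain a time-dependent analogue of the classical lower bounds for
diagonally dominant determinants \cite{Pr}.

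\begin{theorem}[Determinant inequality]\label{thm:det}
For all admissible data, $D\ge1$. If $j_1,\ldots,j_k$ are distinct sites
with $t_{j_i}=T$, then
\[
 \log D\ge\sum_{i=1}^{k-1}\frac1{R(j_i,j_{i+1})}
 \int_0^T|\kappa_{j_i}(s)|\,ds .
\]
\end{theorem}

\begin{proof}
Multiply $\kappa_j$ on $[0,t_j]$ by a parameter $\theta_j\in[0,1]$, leaving
it unchanged afterwards. The data remain admissible, because
$\kappa_j(t_j)=0$ when $0<t_j<T$.

Suppose first that every $\theta_j$ is zero. Then site $i$ influences no
other site before time $t_i$. Hence $y_j(t_j)-y_j(0)$ depends only on the
values $y_i(0)$ with $t_i<t_j$. Ordering the sites by their times makes $M$
triangular with unit diagonal, so $D=1$.

Now raise the parameters to one, one at a time, beginning with
$\theta_{j_1},\ldots,\theta_{j_{k-1}}$ in this order. The determinant never
vanishes. By \eqref{eq:dlogD} and Lemma~\ref{lem:green}(i), it never
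decreases. While $\theta_{j_i}$ is raised, the coefficient at $j_{i+1}$ is
identically zero. That step therefore increases $\log D$ by at least the
$i$th term of the sum.
\end{proof}

Let $T'\in(0,T)$ differ from all $t_j$. Restriction gives admissible data
on $[0,T']$, with times $\min(t_j,T')$, and on $[T',T]$, with times
$\max(t_j,T')$. We indicate the interval by a subscript.

\begin{lemma}[Splitting the interval]\label{lem:split}
Let $U=\{j:t_j>T'\}$. If all Green functions on $[0,T]$ are at most $K$,
then
\[
 D_{[0,T]}\ge(NK)^{-|U|}D_{[0,T']}D_{[T',T]} .
\]
\end{lemma}

\begin{proof}
Let $E$ consist of the rows of $E(T')$ indexed by $U$. Let $Y$ consist of
the columns of $\Phi(T',0)M_{[0,T']}^{-1}$ indexed by $U$. The $U\times U$
block of $Y$ is the identity. The matrices $M_{[0,T]}$ and $M_{[0,T']}$
have the same rows outside $U$, so
\[
 D_{[0,T]}=D_{[0,T']}\det(EY),\qquad \Pi(T')=Y(EY)^{-1}E .
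\]
Thus $\Pi(T')_{UU}=(EY)^{-1}E_{UU}$, where $\det E_{UU}=D_{[T',T]}$. By
Lemma~\ref{lem:dual}(ii), $|\det\Pi(T')_{UU}|\le(NK)^{|U|}$.
\end{proof}

\section{The coarsening law}\label{sec:law}

Put $\ell(t)=\log t$ if $d=2$, and $\ell(t)=1$ otherwise.

\begin{theorem}[Coarsening rate for random data]\label{thm:main}
Let $d\ge1$ and $\beta>0$, and assume \eqref{eq:phi1}--\eqref{eq:data}.
With $\gamma$ as in \eqref{eq:gamma}, there is a constant $C$ such that,
for all sufficiently large $t$,
\begin{equation}\label{eq:law}
 t^{-\gamma}(\log t)^{-C}\le\rho(t)\le
 C\left(\frac{\ell(t)\log t}{t}\right)^{\gamma}.
\end{equation}
\end{theorem}

In this section we prove the upper bound. The ingredients are a change of
variables, a barrier and a distortion estimate. Fix $\delta>0$ with
$1+2\delta<m$ and $\ph(1+\delta)\ge\frac9{10}\ph_*$. For large $T$ we use
the notation
\[
 n=\lceil T^2\rceil,\qquad T'=T/20,\qquad q=1+1/\gamma .
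\]

\subsection{Exit coordinates}

Consider a solution on $\Lambda$ with datum $x\in(0,\infty)^\Lambda$. Put
\[
 \tau_j=\inf\{s\ge0:u_j(s)\le1\},\qquad U_s=\{j:\tau_j>s\}.
\]
By Lemma~\ref{lem:slab}, $U_s$ is the set of spikes at time $s$. For any
horizon $L>0$, the coefficients $\kappa_j=\ph'(u_j)$ and the times
$t_j=\min(\tau_j,L)$ are admissible on $[0,L]$. Define the \emph{exit
coordinates}
\[
 \Theta_L(x)=\bigl(t_j+u_j(t_j)\bigr)_{j\in\Lambda}.
\]
The $j$th coordinate is $x_j$ if $\tau_j=0$. It is $1+\tau_j$ if
$0<\tau_j<L$, and $L+u_j(L)$ otherwise. These cases have disjoint ranges,
so the coordinate determines both $t_j$ and $u_j(t_j)$. When
$0<\tau_j<\infty$, the crossing speed is
\begin{equation}\label{eq:nu}
 \nu_j=-\dot u_j(\tau_j)=\sum_{k\sim j}\bigl(\ph_*-w_k(\tau_j)\bigr)
 \in[0,2d\ph_*].
\end{equation}
Let $\Omega_L$ be the set of data such that $x_j\ne1$ and $u_j(L)\ne1$ for
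all $j$, and $\nu_j>0$ whenever $0<\tau_j<L$.

\begin{lemma}[Change of variables]\label{lem:coord}
The set $\Omega_L$ is open and has full measure in $(0,\infty)^\Lambda$. On
it, $\Theta_L$ is injective and $C^1$, with Jacobian determinant
\[
 J_L=D_{[0,L]}\prod_{j:\,0<\tau_j<L}\nu_j^{-1}.
\]
\end{lemma}

\begin{proof}
If $\nu_j=0$, two neighbouring coordinates equal $1$ at the same time. The
flow sweeps out a null set from this condition of codimension two. The
other excluded sets are also null. The implicit function theorem and
Lemma~\ref{lem:slab} give openness and smoothness. They also show that a
variation $y$ changes $\tau_j$ by $y_j(\tau_j)/\nu_j$, which gives the
Jacobian.

Suppose that two solutions $u,\tilde u$ have the same exit coordinates.
Then $u_j$ and $\tilde u_j$ lie on the same side of $1$ at all times. Their
difference solves \eqref{eq:var} with the admissible coefficients
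$\int_0^1\ph'(\theta u_j+(1-\theta)\tilde u_j)\,d\theta$, and its $j$th
component vanishes at $t_j$. It is zero by Lemma~\ref{lem:dual}.
\end{proof}

Only spikes away from the threshold produce expansion. We measure them by
\[
 \alpha=\frac1{NT}\sum_{j\in U_T}
 \bigl|\{s\in[T',T]:u_j(s)\ge1+\delta\}\bigr|\in[0,1].
\]

\begin{lemma}[Expansion by spikes]\label{lem:expand}
If $\max_j x_j\le B$, then both $\log D_{[0,T]}$ and $\log D_{[T',T]}$ are
at least
\[
 cNT\alpha^q/\ell(T)-CT,
\]
where the constants may depend on $B$.
\end{lemma}

\begin{proof}
We may assume that $\alpha>0$. List $U_T$ as $j_1,\ldots,j_k$, in
increasing order if $d=1$, and put $R_i=R(j_i,j_{i+1})$. If $d=1$, then
$R_i\le j_{i+1}-j_i$, so at most $\alpha N/4$ indices have $R_i>4/\alpha$.
If $d\ge2$, Fourier expansion gives
\[
 R_i\le\frac4N\sum_{\zeta\ne0}\Bigl(\sum_{l=1}^d(2-2\cos\zeta_l)\Bigr)^{-1}
 \le C\ell(T),
\]
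where $\zeta$ runs over the dual torus.

From the pairs $(j,s)$ counted by $\alpha$, discard those with
$u_j(s)>4B/\alpha$. By conservation of mass, they have measure at most
$\alpha NT/4$. Also discard the site $j_k$ and, if $d=1$, the sites $j_i$
with $R_i>4/\alpha$. The remaining pairs have measure at least
$\alpha NT/2-T$. On them $|\kappa_j(s)|\ge c\alpha^{\beta+1}$, by
\eqref{eq:phi1} and \eqref{eq:phi2}. Theorem~\ref{thm:det} now gives the
claim, since $q=\beta+3$ for $d=1$ and $q=\beta+2$ for $d\ge2$.
\end{proof}

\begin{proposition}[Qualitative coarsening]\label{prop:qual}
We have $\rho(s)\to0$ as $s\to\infty$. Moreover, $u_0(s)\to0$ in
probability along some sequence $s\to\infty$.
\end{proposition}

\begin{proof}
For $s\ge1$, let $Z=s+V^s(s)$, so that $s\le Z\le Cs$. For $\eta>0$, let
$\psi=(w(s)-\eta)_+$. The variance of $(e^{s\Delta}u(0))_0$ is at most
$Cs^{-1/2}$. Hence \eqref{eq:V} and Lemma~\ref{lem:hardy}(ii) give
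\begin{equation}\label{eq:qual}
 \E\bigl[(m-u(s))\psi^2/Z\bigr]\le e(s):=\|\nabla w(s)\|^2+Cs^{-5/4}.
\end{equation}
By Lemma~\ref{lem:hardy}(i) with $a=1$, the function $e$ is integrable on
$[1,\infty)$.

First take $\eta=\ph(1+2\delta)$. Where $\psi>0$ we have $u<1+2\delta<m$.
Where $1<u\le1+\delta$ we have $\psi\ge c$. Thus
$\Prob(1<u_0(s)\le1+\delta)\le Cse(s)$, and the integral of this
probability over $[T',T]$ is $o(T)$. By Lemma~\ref{lem:local}(ii), the
solution $u^\Lambda$ satisfies
\[
 \E\alpha\ge\tfrac{19}{20}\rho(T)-o(1).
\]
On the other hand, its exit coordinates lie in $(0,CT)^\Lambda$, and $g$ is
bounded. Lemma~\ref{lem:coord} and \eqref{eq:nu} therefore give
$\E D_{[0,T]}\le(CT)^N$. Jensen's inequality and Lemma~\ref{lem:expand}
yield $T(\E\alpha)^q\le C\ell(T)\log T$. Hence $\rho(T)\to0$.

Now choose a sequence along which $se(s)\to0$, and let $\eta>0$ be
arbitrary. Since $u$ is bounded on $\{\psi>0\}$, \eqref{eq:qual} gives
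\[
 \E[\psi^2;u\le1]\le Cse(s)+C_\eta\rho(s)\longrightarrow0 .
\]
Together with $\rho(s)\to0$, this proves the second claim.
\end{proof}

\subsection{A barrier for the adjoint equation}

Lemma~\ref{lem:min} alone gives bounds that are exponential in $T$. To
obtain polynomial bounds, we build a supersolution from the nonlinear
solution itself.

\begin{lemma}[A concave flux]\label{lem:H}
There is $A\ge1$, depending only on $\ph$, with the following property. For
every sufficiently small $\eps>0$ there is a concave $H\in C^1[0,\ph_*]$,
with $|H'|\le1$, such that $H$ and $G(u)=\int_0^uH'(\ph(v))\,dv$ satisfy:
\begin{enumerate}
\item $\eps A(1-w/\ph_*)\le H(w)\le2\eps A(1-w/\ph_*)$;
\item $H(\ph(u))/\ph'(u)+G(u)\le1/4$ for $u\ge0$, $u\ne1$;
\item if $G(u)>1/4$, then $u>1$ and $H(\ph(u))\ge\eps A/2$;
\item $\E G(u_0(t_0))\ge3/4$ for some $t_0=t_0(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
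By \eqref{eq:phi2}, we can choose $A\ge1$ with $A\ph(u)\ge2u|\ph'(u)|$ for
$u\ge2$. Put $\eps'=\eps(A+\frac12)/\ph_*$ and
\[
 H(w)=\eps A+\int_0^w(1-v/\eps)_+\,dv-\eps'w .
\]
Take $\eps\le\min(\ph(2),\ph_*/2)$ so small that $\eps'\le1/4$. Then $H$ is
concave, $|H'|\le1$, $H(0)=\eps A$ and $H(\ph_*)=0$. This gives the lower
bound in (i). The upper bound holds because the integral is at most
$\eps/2$.

Let $u_\eps\ge2$ solve $\ph(u_\eps)=\eps$. For $u\le u_\eps$,
\[
 G(u)\le|\{v\le1:\ph(v)<\eps\}|\le C\eps,
\]
with $C$ independent of $\eps$. On $[0,1)$ the ratio $(\ph_*-\ph)/\ph'$ is
bounded, since $\ph''(1)<0$, so there $H(\ph)/\ph'\le C\eps$. On
$(1,\infty)$ we have $H(\ph)/\ph'\le0$. For $u>u_\eps$, (i) gives
\[
 H(\ph(u))\ge\eps A/2\ge A\ph(u)/2\ge u|\ph'(u)|,
\]
while $G(u)\le u$. These estimates prove (ii) and (iii) for small $\eps$.

Finally, $G(u)=(1-\eps')u-Q(u)$, where
$Q(u)=\int_0^u\min(1,\ph/\eps)\,dv$. We have $Q(u)\le u$, and $Q(u)=o(u)$
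at infinity. Since $\E u_0(s)=m$, it follows that $\E Q(u_0(s))\to0$ along
the sequence of Proposition~\ref{prop:qual}. As $(1-\eps')m>3/4$, this
proves (iv).
\end{proof}

\begin{lemma}[Barrier]\label{lem:W}
Let $u$ be a solution on $\Z^d$ or $\Lambda$ with datum $0<x\le B$. For
$S>0$, put
\[
 W(s)=SB-\int_0^Se^{r\Delta}G(x)\,dr+\int_0^sH(w(r))\,dr .
\]
Then
\begin{equation}\label{eq:W}
 0\le W(s)\le2SB+2A\eps s,\qquad \Delta W(s)\le G(u(s))-e^{S\Delta}G(x).
\end{equation}
Suppose also that the lattice is $\Lambda$ and that
$e^{S\Delta}G(x)\ge1/2$ at every site. Then $\cL W\le-|\kappa|/4$ for
$\kappa=\ph'(u)$, and $W(s)\ge\eps As/2$.
\end{lemma}

\begin{proof}
The first estimate follows from $|G(x)|\le B$ and Lemma~\ref{lem:H}(i). By
concavity,
\[
 \Delta H(w)\le H'(w)\Delta w=\frac{d}{ds}G(u),
\]
and integration gives the second. Under the additional hypothesis, at a
site with $u\ne1$,
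\[
 \cL W=-\sigma H(w)+|\kappa|\Delta W
 \le|\kappa|\Bigl(\frac{H(w)}{\ph'(u)}+G(u)-\frac12\Bigr)
 \le-\frac{|\kappa|}4 .
\]
Where $u=1$, both $\kappa$ and $H(w)$ vanish. At a site that minimises
$W(s)$ we have $\Delta W\ge0$, hence $G(u)\ge1/2$. By
Lemma~\ref{lem:H}(iii), $\dot W\ge\eps A/2$ there. The Lipschitz function
$\min_jW_j(s)$ therefore grows at least at this rate.
\end{proof}

\subsection{Distortion and the upper bound}

Fix $\eps$ and $t_0$ as in Lemma~\ref{lem:H}. Put $B=b+2d\ph_*t_0+1$ and
$S=\sqrt T$, and define
\begin{align*}
 \cG&=\{x\in(0,B]^\Lambda:e^{S\Delta}G(x)\ge2/3\text{ at every site}\},\\
 \cG'&=\{x\in(0,B+1]^\Lambda:e^{S\Delta}G(x)\ge1/2\text{ at every site}\}.
\end{align*}
For data in $\cG'$, Lemmas~\ref{lem:W} and~\ref{lem:green}(ii) bound all
Green functions on $[0,T']$ and on $[0,T]$ by $K=CT$.

We restart the evolution at time $t_0$ from the slightly smoothed datum
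\[
 X=u^\Lambda(t_0)+(NT^2)^{-1}\zeta ,
\]
where the $\zeta_j$ are exponential variables of mean one, independent of
each other and of $u^\Lambda$. By Lemma~\ref{lem:local}(i), the laws of $X$
and $u^\Lambda(t_0)$ differ by at most $CT^{-2}$ in total variation. The
density $p$ of $X$ is a mixture of translated products of exponential
densities. Hence
\begin{equation}\label{eq:p}
 p(x+h)\ge e^{-NT^2\|h\|_1}p(x)\qquad\text{whenever }h\ge0 .
\end{equation}
Lemma~\ref{lem:local}(ii),(iii) and Lemma~\ref{lem:H}(iv) show that
$e^{S\Delta}G(u^\Lambda(t_0))\ge7/10$ at all sites, except with probability
$N\exp(-cT^{1/4})$. The added noise is at most $1/30$ at all sites, except
with probability $N\exp(-NT^2/30)$. Thus, for the solution starting from
$X$,
\begin{equation}\label{eq:transfer}
 \Prob(X\notin\cG)\le T^{-2},\qquad
 \bigl|N^{-1}\E|U_s|-\rho(t_0+s)\bigr|\le CT^{-2}\quad(0\le s\le T).
\end{equation}

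By Lemma~\ref{lem:coord}, $\Theta_{T'}(X)$ has a density $f$, given on the
image of $\Omega_{T'}$ by
\begin{equation}\label{eq:f}
 f(\Theta_{T'}(x))=\frac{p(x)}{D_{[0,T']}(x)}\prod_{j:\,0<\tau_j<T'}\nu_j
\end{equation}
and by zero elsewhere.

\begin{lemma}[One-sided distortion]\label{lem:dist}
There is $C_1$ such that the following holds for large $T$. Let
$x\in\cG\cap\Omega_{T'}$ and $z=\Theta_{T'}(x)$. If $h$ is supported on
$U_{T'}$ and $0\le h_j\le T^{-C_1}$, then $f(z+h)\ge e^{-1}f(z)$.
\end{lemma}

\begin{proof}
Fix the times $t_j=\min(\tau_j(x),T')$. We seek data $x^\theta$,
$0\le\theta\le1$, with $x^0=x$, whose solutions satisfy
\[
 u_j^\theta(t_j)=u_j(t_j)+\theta h_j\qquad(j\in\Lambda).
\]
By Lemma~\ref{lem:slab}, these conditions make $\ph'(u^\theta)$ admissible
for the same times $t_j$. The matrix $M$ is therefore invertible, and the
inverse function theorem continues the curve locally. The variation
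$y=\partial_\theta u^\theta$ solves \eqref{eq:var} with $y_j(t_j)=h_j$.
While $x^\theta\in\cG'$, Lemma~\ref{lem:dual}(i) gives
\begin{equation}\label{eq:y}
 0\le\sigma_k(s)y_k(s)\le K\|h\|_1 .
\end{equation}
In particular, $0\le\partial_\theta x_k^\theta\le K\|h\|_1$; when $t_k=0$
this derivative is zero. For large $C_1$ we have $K\|h\|_1<1/6$. The curve
then stays in $\cG'$ and extends to $\theta=1$.

We examine the three factors in \eqref{eq:f}. First,
$\partial_\theta w_k=-|\kappa_k|\sigma_ky_k\le0$, so each $\nu_j$ is
nondecreasing by \eqref{eq:nu}. It follows that $x^\theta\in\Omega_{T'}$
and $\Theta_{T'}(x^\theta)=z+\theta h$. Second, \eqref{eq:p} gives
\[
 p(x^1)\ge\exp(-N^2T^2K\|h\|_1)\,p(x).
\]
Third, $|\partial_\theta\kappa_k|\le CK\|h\|_1$, so \eqref{eq:dlogD} gives
\[
 |\partial_\theta\log D_{[0,T']}|\le CNTK^2\|h\|_1 .
\]
Since $N$ and $K$ are bounded by powers of $T$, a large $C_1$ makes the
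total loss in $\log f$ at most one.
\end{proof}

\begin{proposition}[Bound on the expansion]\label{prop:budget}
There is $C_2$ such that, for large $T$, the solution starting from $X$
satisfies
\[
 \E\bigl[\one_{\cG}(X)\,D_{[T',T]}\,T^{-C_2|U_{T'}|}\bigr]\le e .
\]
\end{proposition}

\begin{proof}
For $U\subset\Lambda$, write $z=(z',z_U)$ with $z'=(z_j)_{j\notin U}$, and
put
\[
 f_U(z')=\int_{(1+T',\infty)^U}f(z',z_U)\,dz_U,\qquad
 z'\in(0,1+T')^{\Lambda\setminus U}.
\]
Then $\sum_U\int f_U\,dz'=1$. Let $x\in\cG\cap\Omega_{T'}\cap\Omega_T$ have
$U_{T'}=U$, and put $z=\Theta_{T'}(x)$. Averaging Lemma~\ref{lem:dist} over
$h$ gives $f(z)\le eT^{C_1|U|}f_U(z')$. Lemmas~\ref{lem:coord}
and~\ref{lem:split} now yield
\[
 \frac{p(x)D_{[T',T]}}{J_T(x)}
 =f(z)\,\frac{D_{[0,T']}D_{[T',T]}}{D_{[0,T]}}
 \prod_{j:\,T'<\tau_j<T}\nu_j
 \le eT^{C|U|}f_U(z').
\]
The coordinates of $\Theta_T(x)$ outside $U$ are again $z'$, and those in
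$U$ lie in $(0,CT)$. We change variables by $\Theta_T$ and integrate. For
large $C_2$, the set $U$ contributes at most $e\int f_U\,dz'$ to the
expectation. Summing over $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose that $X\in\cG$. Lemmas~\ref{lem:W} and~\ref{lem:H}(i) give, at
every site,
\[
 \int_0^T\Bigl(1-\frac{w_j}{\ph_*}\Bigr)ds
 \ge\frac{W_j(T)-W_j(0)}{2\eps A}\ge\frac T4-C\sqrt T\ge\frac T5 .
\]
Thus $w_j\le\frac9{10}\ph_*$ on a set of times of measure at least $T/10$.
The part of this set in $[T',T]$ has measure at least $T/20$. If $j\in U_T$,
then $u_j\ge1+\delta$ at those times. Hence $\alpha\ge|U_T|/(20N)$ on
$\cG$.

Proposition~\ref{prop:budget} and the inequality $\log v\le v$ give
\[
 \E\bigl[\one_\cG\log D_{[T',T]}\bigr]\le e+C_2\log T\;\E|U_{T'}| .
\]
Bound the left side from below by Lemma~\ref{lem:expand}, divide by
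$N\ge T^2$, and use Jensen's inequality and \eqref{eq:transfer}. With
$r(T)=\rho(t_0+T)$ and $\lambda(T)=\ell(T)\log T/T$, we obtain
\begin{equation}\label{eq:rec}
 r(T)^q\le C\lambda(T)\bigl(r(T/20)+T^{-1}\bigr)
\end{equation}
for all large $T$. Put $v(T)=r(T)/\lambda(T)^\gamma$. We have
$q\gamma=1+\gamma$, $\lambda(T/20)\le20\lambda(T)$ and
$T^{-1}\le\lambda(T)^\gamma$. Thus \eqref{eq:rec} gives
\[
 v(T)^q\le C\bigl(v(T/20)+1\bigr).
\]
Since $q>1$ and $v$ is locally bounded, induction shows that $v$ is bounded
for large $T$.
\end{proof}

\section{Entropy decay and staircases}\label{sec:lower}

We return to $\Z^d$. The decay of $\rho$ first gives decay of the
entropies. This limits how much mass can be transported, and so bounds
$\rho$ from below.

\subsection{Decay of the entropies}

\begin{proposition}[Entropy decay]\label{prop:entropy}
For $0<a\le1/\beta$ and all sufficiently large $t$,
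\[
 \cE_a(t)\le t^{-a\beta\gamma}(\log t)^C .
\]
\end{proposition}

\begin{proof}
Put $\psi=w^{(1+a)/2}$ and $\Sigma(s)=\E[F_a(u(s));u(s)>1]$. The function
$F_a$ is increasing, and it is concave on $[1,\infty)$. Jensen's inequality
and the upper bound in \eqref{eq:law} give, for large $s$,
\begin{equation}\label{eq:Sigma}
 \Sigma\le\rho F_a(m/\rho)\le C\rho^{a\beta}\log(em/\rho)
 \le s^{-a\beta\gamma}(\log s)^C .
\end{equation}
For $u\le1$ we have $F_a(u)\le C_3\psi^2$, where
$C_3=\sup_{(0,1]}u/\ph(u)$. For $u>1$ we have $u\psi^2\le CF_a(u)$.

Choose $\eps$ in Lemma~\ref{lem:H} so small that $16AC_3\eps\le c_a$, and
take the corresponding $t_0$. For large $s$, let $W$ be the barrier of the
solution restarted from $u(t_0)$, with $S=\sqrt s$. Put
$Z=W(s-t_0)+\eps s$. By \eqref{eq:W}, $\eps s\le Z\le4A\eps s$, and
$-\Delta Z\ge-C-u(s)$ everywhere.

Call a site bad if $e^{S\Delta}G(u(t_0))<2/3$ there. By
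Lemma~\ref{lem:local}(iii), this has probability at most $1/s$. At a site
that is neither bad nor a spike, $-\Delta Z\ge1/4$ by
Lemma~\ref{lem:H}(iii). Lemma~\ref{lem:hardy}(ii) therefore gives
\[
 \E[\psi^2;u\le1]\le16A\eps s\|\nabla\psi\|^2+C\Sigma+C/s .
\]
With Lemma~\ref{lem:hardy}(i), this implies
$\cE_a\le-s\dot\cE_a+C\Sigma+C/s$. Equivalently,
\[
 \frac d{ds}(s\cE_a)\le C\Sigma+C/s .
\]
Since $a\beta\gamma<1$, the claim follows by integrating \eqref{eq:Sigma}.
\end{proof}

For $0<\beta\le1$ we may take $a=1$. The energy then decays at least like
$t^{-\beta\gamma}$, up to logarithms. This is the counterpart of the energy
lower bounds of \cite{EG,ES}.

\subsection{The matching bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a large $t$, and put
\[
 a=1/\beta,\qquad \mu=(m-1)/2,\qquad S=(\log t)^4,\qquad Z(s)=1+V^S(s).
\]
Now call a site bad if $e^{S\Delta}u(0)<1+\mu$ there. By
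Lemma~\ref{lem:local}(iii), this has probability at most $t^{-2}$. By
\eqref{eq:V}, $-\Delta Z\ge-u$ everywhere, and $-\Delta Z\ge\mu$ at sites
that are neither bad nor spikes. Since $u\ph(u)^a$ is bounded,
Lemma~\ref{lem:hardy}(ii) gives
\[
 \mu\,\E\bigl[w^{1+a}/Z\bigr]\le\|\nabla w^{(1+a)/2}\|^2
 +C\,\E[w/Z;u>1]+Ct^{-2}.
\]
Integrate this over $[s,2s]$, where $1\le s\le t/2$. A spike during this
interval is already a spike at time $s$. Also $\dot Z=w$, so
$\int_s^{2s}w/Z\,dr\le C\log t$. Proposition~\ref{prop:entropy} and the
upper bound on $\rho$ yield
\[
 \int_s^{2s}\E\bigl[w^{1+a}/Z\bigr]dr
 \le C\cE_a(s)+C\rho(s)\log t+Ct^{-1}\le s^{-\gamma}(\log t)^C .
\]
Put $Y=Z^{a/(1+a)}$, so that $0\le\dot Y\le wZ^{-1/(1+a)}$. H\"older's
inequality gives
\[
 \E\bigl(Y(2s)-Y(s)\bigr)^{1+a}\le s^{a-\gamma}(\log t)^C .
\]
We have $a>\gamma$ and $Z(2)\le CS$. Summing the $L^{1+a}$ norms over
$s=t/2,t/4,\ldots$ therefore gives
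$\E Z(t)^a\le t^{a-\gamma}(\log t)^C$. By Markov's inequality, for a
sufficiently large constant $C'$,
\begin{equation}\label{eq:Zsmall}
 \Prob\bigl(Z_0(t)\ge z_*\bigr)=o(1),\qquad
 z_*=t^{1-\beta\gamma}(\log t)^{C'} .
\end{equation}

Suppose that $d\ge2$, so that $1-\beta\gamma=\gamma$. Put
$\bar Z=\min(Z(t),z_*)$. We have $-\Delta\bar Z\ge-2dz_*$ everywhere. Where
$Z\ge z_*$ we have $-\Delta\bar Z\ge0$, and elsewhere
$-\Delta\bar Z\ge-\Delta Z$. Hence, by stationarity,
\[
 0=\E[-\Delta\bar Z]\ge\mu(1-o(1))-t^{-2}-2dz_*\rho(t).
\]
Thus $\rho(t)\ge c/z_*$.

Suppose that $d=1$, so that $1-\beta\gamma=2\gamma$. Put
$L=\lceil\sqrt{2z_*/\mu}\,\rceil$. If no site in $[-L,L]$ is bad or a spike
at time $t$, then $-\Delta Z\ge\mu$ on this interval. As $Z\ge0$, this
forces $Z_0(t)\ge\mu L^2/2\ge z_*$. By \eqref{eq:Zsmall},
\[
 (2L+1)\bigl(\rho(t)+t^{-2}\bigr)\ge1-o(1).
\]
Thus $\rho(t)\ge c/\sqrt{z_*}$.
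\end{proof}

\subsection{The Perona--Malik scheme}

For a signal $(I_j)_{j\in\Z}$, the semi-discrete Perona--Malik scheme is
\begin{equation}\label{eq:PM}
 \dot I_j=\ph(I_{j+1}-I_j)-\ph(I_j-I_{j-1}),\qquad \ph(u)=\frac u{1+u^2}.
\end{equation}
Call an increment larger than one a \emph{jump}.

\begin{corollary}[The one-third law]
Suppose that the initial increments in \eqref{eq:PM} are independent, with
a common density satisfying \eqref{eq:data}. At each sufficiently large
time $t$, the mean distance between consecutive jumps almost surely lies
between $c(t/\log t)^{1/3}$ and $t^{1/3}(\log t)^C$.
\end{corollary}

\begin{proof}
The increments solve \eqref{eq:main} with $d=1$. The function $\ph$
satisfies \eqref{eq:phi1} and \eqref{eq:phi2} with $\beta=1$. The mean
distance between jumps is $1/\rho(t)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Scope and physical connections}\label{sec:scope}

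After a rescaling that puts the maximum at $u=1$, the hypotheses cover the
fluxes $u(1+u^2)^{-(1+\beta)/2}$ for all $\beta>0$. They allow data that
are uniform on any interval in $[0,\infty)$ with midpoint larger than one,
however short the interval is. An arbitrarily weak random perturbation of a
supercritical constant state therefore coarsens with exponent $\gamma$,
although the constant state itself is stationary.

In dimension one, the spikes represent the jumps of a monotone signal, or
the shear bands in models such as \cite{WSS}. In higher dimensions,
\eqref{eq:main} is an aggregation model of the type studied in \cite{HPO}.
It is not the Perona--Malik scheme for two-dimensional images, whose
unknown gradient is a vector. The dependence of $\gamma$ on the dimension
enters the upper bound only through the effective resistance between
spikes. This is proportional to their distance on the line, at most
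logarithmic in the plane, and bounded for $d\ge3$.

\section{Conclusions}\label{sec:conclusion}

For independent supercritical data, the spike density of
$\dot u=\Delta\ph(u)$ is $t^{-\gamma}$ up to powers of $\log t$, in every
dimension and for every decay exponent $\beta>0$. The exponents suggested
by the Kohn--Otto bounds of \cite{EG,ES} are thus attained by random data.
The adjoint maximum principle supplies both estimates needed for the upper
bound on $\rho$: a lower bound on the expansion caused by each spike, and,
through the barrier, an upper bound on distortion.

The logarithmic factors are not determined here. One of them comes from the
polynomial scale in Lemma~\ref{lem:dist}, and we expect it to be removable.
Convergence of the rescaled spike sizes to a limiting distribution remains
open. So does the case of signals whose increments have both signs, where
conservation of mass no longer controls the sizes of the spikes.

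\end{document}
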